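\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[First-order transitions for hierarchical cubes]{First-order phase transitions for hierarchical cubes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jansen characterized the block energies for which a hierarchical mixture of hard cubes in $\Z^d$ has a first-order phase transition. We give a short, self-contained proof of her theorem that rests on one scalar recursion and needs neither the entropy nor a variational principle. The proof also shows that a phase transition, if there is one, is of first order exactly when the surface Boltzmann factors of the blocks are summable. We deduce the optimal constant in Jansen's sufficient condition and answer questions of Jansen and Neumann on critical couplings.

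\medskip
\noindent\emph{Keywords}: hierarchical model; droplet condensation; first-order phase transition; polynomial iteration.

\medskip
\noindent\emph{Mathematics Subject Classification}: 82B20; 82B26.
\end{abstract}

\maketitle

\section{Introduction}

In the droplet picture of condensation~\cite{fisher}, a vapor is a mixture of clusters of all sizes, and it condenses when finite clusters can take up no more mass. The picture is easy to make precise if clusters may overlap, and much harder if they may not. Jansen~\cite{jansen} introduced a model in which exclusion can be treated exactly: the droplets are dyadic cubes, so that any two possible droplets are nested or disjoint. Her analysis culminates in a necessary and sufficient condition on the droplet energies for a first-order phase transition~\cite[Theorem~5.6]{jansen}. This is the theorem that we reprove.

The difficult half is sufficiency. In~\cite{jansen} it is obtained by computing the multi-canonical entropy, establishing an analytic expansion in a Banach space, and proving a variational principle for the pressure along with a classification of its maximizers (Section~4 there). A fixed point equation in a space of sequences is then solved, and its solution is matched with a critical point of a Lagrange functional (Lemmas~5.9--5.12 there). The later work of Jansen and Neumann~\cite{jn} on Gibbs measures for the model quotes the theorem, and we know of no other proof.

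We replace all of these steps by two observations about the recursion
\[
	x_{n+1}=(x_n+u_n)^{2^d}.
\]
Here $u_n$ is the Boltzmann factor of the surface energy of a cube of side $2^n$, and $x_0$ encodes the chemical potential. The system is condensed exactly when the orbit $(x_n)$ is bounded. First, the weights in Jansen's condition give a bounded supersolution of the recursion, so there is a phase transition. Second, once $u_n\leq 1/4$, no orbit can leave $[0,1/4]$. The critical orbit is a limit of unbounded orbits, so it eventually satisfies $x_n\geq 1/4$, and this forces the transition to be of first order.

Several ingredients come from earlier work, although we prove everything we use. The recurrence for the partition function, the product formula for the packing fraction, and the resulting summability test at the critical point are due to Jansen~\cite[Section~3 and Lemma~5.1]{jansen}. Our proof of necessity is hers in different variables. She also studies a scalar iteration, for the quantity $1+x_n/u_n$, in order to treat constant energies and the absence of transitions~\cite[Sections~5.2 and~5.3]{jansen}. The rescaling that leads to $x_n$ goes back to Gruber and Kunz~\cite{gk} and is used in~\cite{jansen} as well. Escape rates and trapping regions are standard tools for the iteration of sequences of polynomials, see for example~\cite{fs}. Our contribution is the proof of sufficiency, the additional equivalent condition that it produces, and the consequences of that condition.

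Section~\ref{sec:model} defines the model. In Section~\ref{sec:pressure} we express the pressure and its derivative through the orbit (Lemmas~\ref{lem:bounded} and~\ref{lem:slope}). Section~\ref{sec:transition} contains the criterion and its proof (Theorem~\ref{thm:main}), followed by two applications (Corollaries~\ref{cor:sum} and~\ref{cor:coupling}). Section~\ref{sec:discussion} compares the result with the ideal mixture.

\section{The model}\label{sec:model}

\subsection{Blocks. Partition function}

Let $d\in\N$ and write $q:=2^d\geq 2$. For $j\in\N_0$, the \emph{$j$-blocks} are the translates of $B_j:=\{1,\ldots,2^j\}^d$ by vectors in $2^j\Z^d$. They have volume $|B_j|=q^j$. Each $j$-block carries an energy $E_j\in\R\cup\{\infty\}$. As in~\cite[Section~5.1]{jansen}, the only assumptions are that some $E_j$ is finite and that
\[
	e_\infty:=\lim_{j\to\infty} q^{-j}E_j
\]
exists in $\R\cup\{\infty\}$. At chemical potential $\mu\in\R$, a $j$-block has activity $z_j=\exp(q^j\mu-E_j)$. Set
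\[
	\Xi_n(\mu):=\sum_{\omega}\prod_{j=0}^n z_j^{N_j(\omega)},\qquad
	p_n(\mu):=q^{-n}\log\Xi_n(\mu)\geq 0,
\]
where $\omega$ runs through all sets of pairwise disjoint blocks contained in $B_n$, including the empty set, and $N_j(\omega)$ counts the $j$-blocks in $\omega$.

For $n\geq1$, a configuration other than $\{B_n\}$ consists of an arbitrary configuration in each of the $q$ blocks of type $n-1$ that make up $B_n$. Hence
\begin{equation}\label{eq:Xi}
	\Xi_0=1+z_0,\qquad \Xi_n=\Xi_{n-1}^{\,q}+z_n\quad(n\geq1).
\end{equation}
In particular $p_n\geq p_{n-1}$ and $\Xi_n\geq z_n$. So the \emph{pressure} $p:=\lim_n p_n$ exists, and
\begin{equation}\label{eq:lower}
	p(\mu)\geq p_n(\mu)\geq 0,\qquad p(\mu)\geq\mu-e_\infty.
\end{equation}
Dropping the disjointness constraint gives $p\leq\sum_j q^{-j}\log(1+z_j)$, which is finite for $\mu<e_\infty$ because then $z_j\to0$. Each $p_n$ is convex, and $p_n'$, being the mean fraction of covered sites, lies in $[0,1]$. Therefore $p$ is finite, convex and continuous on all of $\R$.

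\subsection{Critical point. Surface weights}

We use the definitions of~\cite{jansen}. Put
\[
	\mu_c:=\inf\{\mu\in\R\mid p(\mu)=\mu-e_\infty\},\qquad
	\sigma_c:=\lim_{\mu\nearrow\mu_c}p'(\mu),
\]
where $\inf\varnothing=\infty$ and the limit is along points of differentiability. Since $p\geq0$, we have $\mu_c\geq e_\infty$. There is a \emph{phase transition} if $\mu_c<\infty$; in that case $p(\mu_c)=\mu_c-e_\infty$ by continuity. The transition is \emph{of first order} if $\sigma_c<1$, and \emph{continuous} otherwise.

The criterion is stated in terms of the \emph{surface weights}
\[
	u_j:=\exp\bigl(|B_j|\,e_\infty-E_j\bigr),
\]
with $u_j:=0$ if $E_j=\infty$.

\section{Pressure. Packing fraction}\label{sec:pressure}

In this section $e_\infty<\infty$. Define the \emph{orbit} $x_n=x_n(\mu)$ by
\begin{equation}\label{eq:orbit}
	x_0:=\e^{e_\infty-\mu},\qquad x_{n+1}:=(x_n+u_n)^q\quad(n\in\N_0).
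\end{equation}
Each $x_n$ is a positive, smooth, decreasing function of $\mu$. We have $u_n=x_0^{q^n}z_n$, so multiplying~\eqref{eq:Xi} by $x_0^{q^n}$ shows inductively that $x_0^{q^n}\Xi_n=x_n+u_n$. Taking logarithms, we get
\begin{equation}\label{eq:escape}
	p_n(\mu)=\mu-e_\infty+q^{-(n+1)}\log x_{n+1}(\mu).
\end{equation}

\begin{lemma}\label{lem:bounded}
If $p(\mu)=\mu-e_\infty$, then $x_n(\mu)\leq1$ for all $n\in\N_0$. Conversely, if the sequence $(x_n(\mu))_{n\in\N_0}$ is bounded, then $p(\mu)=\mu-e_\infty$.
\end{lemma}

\begin{proof}
If $p(\mu)=\mu-e_\infty$, then $x_0=\e^{-p}\leq1$, and $x_{n+1}\leq1$ follows from~\eqref{eq:escape} and $p_n\leq p$. If the orbit is bounded, then letting $n\to\infty$ in~\eqref{eq:escape} gives $p(\mu)\leq\mu-e_\infty$, and equality holds by~\eqref{eq:lower}.
\end{proof}

\begin{lemma}\label{lem:slope}
At every $\mu\in\R$, the left derivative of $p$ equals
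\[
	\sigma(\mu):=1-\prod_{j=0}^\infty\Bigl(1+\frac{u_j}{x_j(\mu)}\Bigr)^{-1}.
\]
If $\mu_c<\infty$, then the phase transition is of first order if and only if
\[
	\sum_{j=0}^\infty \frac{u_j}{x_j(\mu_c)}<\infty.
\]
\end{lemma}

\noindent In the language of~\cite{jansen}, $\sigma$ is the packing fraction and $u_j/x_j$ is the effective activity $\widehat z_j$.

\begin{proof}
By~\eqref{eq:orbit}, $(\log x_0)'=-1$ and $(\log x_{j+1})'=q\,(1+u_j/x_j)^{-1}(\log x_j)'$. Differentiating~\eqref{eq:escape} therefore yields
\[
	p_n'(\mu)=1-\prod_{j=0}^n\Bigl(1+\frac{u_j}{x_j(\mu)}\Bigr)^{-1}.
\]
This expression is continuous in $\mu$ and non-decreasing in both $\mu$ and $n$. Hence $\sigma=\sup_n p_n'$ is non-decreasing, and it is left-continuous because suprema commute:
\[
	\sup_{\nu<\mu}\sigma(\nu)=\sup_n\,\sup_{\nu<\mu}p_n'(\nu)=\sup_n p_n'(\mu)=\sigma(\mu).
\]
Monotone convergence gives $p(\mu)-p(\nu)=\int_\nu^\mu\sigma(t)\,\dd t$ for $\nu<\mu$. By left-continuity, $\sigma$ is the left derivative of $p$, and $\sigma_c=\sigma(\mu_c)$ if $\mu_c<\infty$. Finally, $\sigma(\mu_c)<1$ means that $\prod_j(1+u_j/x_j(\mu_c))$ is finite, which is equivalent to the convergence of the stated series.
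\end{proof}

\section{Phase transition}\label{sec:transition}

\subsection{The first-order criterion}

\begin{theorem}\label{thm:main}
For all energies as in Section~\ref{sec:model}, the following are equivalent.
\begin{enumerate}
	\item[(i)] There are numbers $a_j\in[0,\infty)$, $j\in\N_0$, with $\sum_{j=0}^\infty u_j\e^{a_j}<\infty$ and
	\begin{equation}\label{eq:weights}
		\sum_{k=j}^\infty\frac{|B_j|}{|B_k|}\log\bigl(1+u_k\e^{a_k}\bigr)\leq a_j\qquad(j\in\N_0).
	\end{equation}
	\item[(ii)] There is a first-order phase transition.
	\item[(iii)] There is a phase transition, and $\sum_{j=0}^\infty u_j<\infty$.
\end{enumerate}
\end{theorem}

\noindent The equivalence of (i) and (ii) is~\cite[Theorem~5.6]{jansen}. If $e_\infty=\infty$, then $\mu_c=\infty$ and some $u_j$ is infinite, so all three statements are false. From now on we assume $e_\infty<\infty$.

\begin{proof}[Proof of $(i)\Rightarrow(iii)$]
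Since $a_j\geq0$, the series $\sum_j u_j$ converges. Let $b_j$ be the left side of~\eqref{eq:weights}. Then $0\leq b_j\leq a_j$ and $b_j=\log(1+u_j\e^{a_j})+b_{j+1}/q$, whence
\[
	\e^{-b_{j+1}}=\bigl(\e^{-b_j}+u_j\e^{a_j-b_j}\bigr)^q\geq\bigl(\e^{-b_j}+u_j\bigr)^q.
\]
Take $\mu=e_\infty+b_0$, so that $x_0=\e^{-b_0}$. Comparison with~\eqref{eq:orbit} gives $x_j\leq\e^{-b_j}\leq1$ for all $j$, by induction. Lemma~\ref{lem:bounded} shows that $\mu_c\leq\mu<\infty$.
\end{proof}

\begin{proof}[Proof of $(iii)\Rightarrow(ii)$]
Because $q\geq2$,
\begin{equation}\label{eq:trap}
	x_n\leq\tfrac14\ \text{ and }\ u_n\leq\tfrac14\quad\Longrightarrow\quad x_{n+1}\leq2^{-q}\leq\tfrac14.
\end{equation}
Choose $N$ such that $u_n\leq1/4$ for all $n\geq N$. Suppose that $x_n(\mu_c)<1/4$ for some $n\geq N$. By continuity, $x_n(\mu)<1/4$ for some $\mu<\mu_c$. The orbit at this $\mu$ is bounded by~\eqref{eq:trap}, so $p(\mu)=\mu-e_\infty$ by Lemma~\ref{lem:bounded}, contrary to the definition of $\mu_c$. Thus $x_n(\mu_c)\geq1/4$ for all $n\geq N$, and
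\[
	\sum_{n=N}^\infty\frac{u_n}{x_n(\mu_c)}\leq4\sum_{n=N}^\infty u_n<\infty.
\]
By Lemma~\ref{lem:slope} the transition is of first order.
\end{proof}

\begin{proof}[Proof of $(ii)\Rightarrow(i)$]
Set $a_j:=-\log x_j(\mu_c)$. Then $a_j\geq0$ by Lemma~\ref{lem:bounded}, and $\sum_j u_j\e^{a_j}<\infty$ by Lemma~\ref{lem:slope}. In these variables~\eqref{eq:orbit} reads $a_j=\log(1+u_j\e^{a_j})+a_{j+1}/q$. Iterating, we find for $n>j$
\[
	a_j=\sum_{k=j}^{n-1}q^{j-k}\log\bigl(1+u_k\e^{a_k}\bigr)+q^{j-n}a_n.
\]
Drop the last term, which is non-negative, and let $n\to\infty$ to obtain~\eqref{eq:weights}.
\end{proof}

\subsection{Optimal constant. Critical coupling}

The proof of the theorem is complete, and we turn to two consequences. The first sharpens~\cite[Corollary~5.7]{jansen}, where the sufficient condition is $\sum_j u_j\leq1/\e$.

\begin{cor}\label{cor:sum}\hfill
\begin{enumerate}
	\item[(a)] If there is a phase transition of either kind, then $u_j<1$ for all $j$.
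	\item[(b)] If $\sum_{j=0}^\infty u_j\leq1$, then there is a first-order phase transition. The constant $1$ cannot be increased.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By~\eqref{eq:orbit} and Lemma~\ref{lem:bounded}, $u_j^q<x_{j+1}(\mu_c)\leq1$.

(b) Let $y_n:=1-\sum_{k\geq n}u_k\in[0,1]$. If $x_n\leq y_n$, then $x_{n+1}\leq y_{n+1}^q\leq y_{n+1}$. Since $e_\infty<\infty$, we have $u_k>0$ for all large $k$, so there is an $m\geq1$ with $0<y_m<1$. The recursion started from $x_0=0\leq y_0$ gives $x_m\leq y_m^q<y_m$. As $x_m$ is a polynomial in $x_0$, it follows that $x_m(\mu)<y_m$ for large $\mu$, and then $x_n(\mu)\leq y_n\leq1$ for all $n\geq m$. By Lemma~\ref{lem:bounded}, condition (iii) of Theorem~\ref{thm:main} holds.

For the last claim take $E_0=0$ and $E_j=j+c$ for $j\geq1$. Then $e_\infty=0$ and $u_0=1$, so by (a) there is no transition, although $\sum_j u_j\to1$ as $c\to\infty$.
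\end{proof}

Jansen and Neumann~\cite[Section~2.3]{jn} consider the energies
\begin{equation}\label{eq:power}
	E_j=J\,|B_j|^\alpha,\qquad J\in\R,\quad 0<\alpha<1.
\end{equation}
They introduce thresholds $0\leq J_1\leq J_2<\infty$ such that there is no transition for $J<J_1$, a continuous one for $J_1<J<J_2$, and a first-order one for $J>J_2$. They leave open whether $J_1>0$, whether $J_2>J_1$, and how the model behaves at the thresholds. The next result shows that $J_1=J_2>0$, with no transition at the common value.

\begin{cor}\label{cor:coupling}
For the energies~\eqref{eq:power} there is a $J_c=J_c(d,\alpha)\in(0,\infty)$ such that the model has no phase transition if $J\leq J_c$ and has a first-order phase transition if $J>J_c$.
\end{cor}

\begin{proof}
Here $e_\infty=0$ and $u_j=\exp(-Jq^{\alpha j})$. Let $S$ be the set of $J$ for which $\mu_c<\infty$. Each $x_n$ is non-increasing in $J$, so by Lemma~\ref{lem:bounded}, $J\in S$ implies $[J,\infty)\subset S$. Large values of $J$ belong to $S$ by Corollary~\ref{cor:sum}(b). The value $J=q^{-1}\log2$ does not, because there $u_0^q=1/2\leq u_1$ and so $x_2>(u_0^q+u_1)^q\geq1$ for every $\mu$. Hence $J_c:=\inf S$ lies in $(0,\infty)$. For $J\in S$ we have $J>0$ and thus $\sum_j u_j<\infty$, so the transition is of first order by Theorem~\ref{thm:main}.

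It remains to show that $S$ has no smallest element. Let $J\in S$ and fix $\mu>\mu_c$. By Lemma~\ref{lem:bounded} and the monotonicity of the orbit, $p(\nu)=\nu$ for all $\nu\geq\mu_c$. Lemma~\ref{lem:slope} gives $\sigma(\mu)=1$, that is, $\sum_n u_n/x_n(\mu)=\infty$. As $\sum_n u_n<\infty$, there is an $n$ with $x_n(\mu)<1/4$ and $u_n<1/4$. Both inequalities persist, at the same $\mu$, when $J$ is replaced by a slightly smaller $J'>0$. Since $u_k$ decreases in $k$, the orbit for $J'$ is bounded by~\eqref{eq:trap}. Therefore $J'\in S$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Condition (iii) separates the existence of a transition from its order. Consider the ideal mixture, in which each $j$-block is present independently with probability $z_j/(1+z_j)$. At $\mu=e_\infty$, the expected number of blocks covering a given site is $\sum_j u_j/(1+u_j)$. Thus $\sum_j u_j<\infty$ is the classical requirement that the saturated ideal vapor have finite density. By Theorem~\ref{thm:main}, exclusion affects whether and where a transition takes place, but its order can be read off from the ideal mixture. For example, constant energies give constant positive weights $u_j$, so any transition is continuous, in agreement with~\cite[Theorem~5.5]{jansen}.

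The longer route in~\cite{jansen} also yields the entropy and the block size distributions that minimize the free energy in the coexistence region. These results are of independent interest. They are not needed for the criterion, and we have not reproved them.

\begin{thebibliography}{Jan20}

\bibitem[Fis67]{fisher}
M.~E. Fisher, \emph{The theory of condensation and the critical point}, Physics \textbf{3} (1967), 255--283.

\bibitem[FS91]{fs}
J.~E. Forn{\ae}ss and N.~Sibony, \emph{Random iterations of rational functions}, Ergodic Theory Dynam. Systems \textbf{11} (1991), 687--708.

\bibitem[GK71]{gk}
C.~Gruber and H.~Kunz, \emph{General properties of polymer systems}, Comm. Math. Phys. \textbf{22} (1971), 133--161.

\bibitem[Jan20]{jansen}
S.~Jansen, \emph{Thermodynamics of a hierarchical mixture of cubes}, J. Stat. Phys. \textbf{179} (2020), 309--340. Statement numbers refer to arXiv:1909.09546.

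\bibitem[JN24]{jn}
S.~Jansen and J.~P. Neumann, \emph{Hierarchical cubes: Gibbs measures and decay of correlations}, J. Stat. Phys. \textbf{191} (2024), article 161; arXiv:2406.06249.

\end{thebibliography}

\end{document}
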